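\documentclass[11pt,oneside,reqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\law}{\mathcal{L}}

\begin{document}

\title{Edgeworth Expansion by a Zero-Bias Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Edgeworth expansion refines the central limit theorem by terms that involve higher moments. Fang and Liu used Stein's method to obtain the two-term expansion with error $O(1/n)$, uniformly over bounded test functions, when the summands have a continuous component, and an analogous result when they are integer valued. We give a short proof of both theorems, the first under a weaker hypothesis. One use of the Stein equation bounds the error for $n$ summands by half the error for $n-k$ summands plus $O(1/n)$, where $k$ is fixed. The theorems then follow by induction.

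\section{Introduction and main results}

Consider independent and identically distributed (i.i.d.) random variables $X_1,X_2,\dots$ with mean $0$ and variance $1$. Put $S_n=X_1+\dots+X_n$, and let $Z\sim N(0,1)$. \citet{Pr52} showed that $S_n/\sqrt n$ converges to $Z$ in total variation exactly when some $S_j$ has a nonzero absolutely continuous component. If $\gamma=\E X_1^3$ exists and is nonzero, the distance is then of exact order $1/\sqrt n$ [\citet{SM62}]. The two-term Edgeworth expansion corrects for $\gamma$ and reduces the error to order $1/n$. In total variation, it was proved by Fourier analysis in \citet[Theorem 19.5]{BR76} and by a Malliavin-type calculus in \citet{BC16}. For the classical theory, including the lattice case, see \citet{Pe75}.

The method of \citet{St72} gives another route. \citet{Ba86} and \citet{Ji09} obtained expansions for sufficiently regular test functions, the latter by zero biasing. \citet{Sc25}, in the English version of a 1987 thesis, expanded the distribution function under a bound on its second differences. \citet{Xi16} obtained the rate $1/\sqrt n$ in total variation from the Stein equation and a bound on the distance between $S_n$ and its translates. \citet{FL22} reached the rate $1/n$ for all bounded test functions. They split the law of $X_1$ into two components and combine Stein kernels, two Stein equations and a replacement argument. For lattice variables, they also need a local expansion of the binomial distribution.

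The purpose of this paper is to give a short, self-contained proof of their two theorems.

\begin{theorem}[Continuous case]\label{t1}
Suppose that the i.i.d.\ variables $X_i$ have mean $0$, variance $1$, third moment $\gamma$ and a finite fourth moment, and that their law has a nonzero absolutely continuous component. Put $W=S_n/\sqrt n$. There is a constant $C$, depending only on the law of $X_1$, such that
\begin{equation}\label{eq:main}
\Big|\E h(W)-\E h(Z)-\frac{\gamma}{6\sqrt n}\E\big[(Z^3-3Z)h(Z)\big]\Big|\leq\frac Cn
\end{equation}
for every $n\geq1$ and every measurable $h:\IR\to[-1,1]$.
\end{theorem}

This contains Theorem 1.1 of \citet{FL22}, in which the component is also required to have compact support and a density bounded away from $0$.

The idea of the proof is as follows. Let $r_n$ be the law of $S_n$ minus its expansion, and let $\rho_k$ be the law of $S_k$ minus its zero-bias transform. The Stein equation gives, in the total variation norm and for any fixed $k$,
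\[
\|r_n\|\leq4\,\|\rho_k\|\,\|r_{n-k}\|+O(1/n).
\]
It is therefore enough to find a single $k$ with $\|\rho_k\|\leq1/8$, and this requires no rate of convergence. The proofs cited above need quantitative control of the smoothness of the sum, or of its characteristic function. Here Taylor's formula is applied only to Gaussian densities and their derivatives, and we never condition on a component of $X_1$.

The same recursion proves Theorem 1.2 of \citet{FL22}.

\begin{theorem}[Discrete case]\label{t2}
Suppose that the i.i.d.\ variables $X_i$ are integer valued, with mean $\mu$, variance $\sigma^2>0$, third central moment $\sigma^3\gamma$ and a finite fourth moment. Suppose also that the differences of points in their support have greatest common divisor $1$. Put $W=(S_n-n\mu)/(\sigma\sqrt n)$. Then \eqref{eq:main} holds, with $C$ depending only on the law of $X_1$, for every $n\geq1$ and every measurable $h:\IR\to[-1,1]$ that is constant on each interval $(z-\frac1{2\sigma\sqrt n},z+\frac1{2\sigma\sqrt n})$ with $z$ in the support of $W$.
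\end{theorem}

Several ingredients are borrowed. Zero biasing is due to \citet{GR97}, and induction on $n$ within Stein's method to \citet{Bo84}. The closest earlier argument is that of \citet{Xi16}, which in our notation gives the bound $4\|\rho_n\|$ for the uncorrected normal approximation and shows that it tends to $0$. What we add is the use of $4\|\rho_k\|$, for fixed $k$, as a contraction factor for the error of the expansion. Second differences of the law of a sum, which we need only for Theorem \ref{t2}, play a similar role in \citet{BCe02} and \citet{Sc25}.

\section{Proofs}

We first fix notation, and then prove the two theorems in turn. Two routine calculations are deferred to Section \ref{sec:app}. Throughout, $X_1$ has mean $0$, variance $1$, third moment $\gamma$ and a finite fourth moment. Constants, written $C$ or implied by $O(\cdot)$, do not depend on $n$ or $h$.

\subsection{Notation and zero biasing}

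For a finite signed measure $\nu$, let $\|\nu\|=\sup_{|h|\leq1}\int h\,d\nu$, so that $\|\nu*\nu'\|\leq\|\nu\|\,\|\nu'\|$. We identify an integrable function with the measure having that density; its norm is then the $L^1$ norm. Write $\delta_x$ for the unit mass at $x$, $F$ for the law of $X_1$, and $F^n$ for the law of $S_n$.

Let $g$ have an absolutely continuous derivative, with $g,g',g''$ integrable. Integrating Taylor's formula $g(x-y)-g(x)+yg'(x)=y^2\int_0^1(1-t)g''(x-ty)\,dt$ gives
\begin{equation}\label{eq:taylor}
\Big\|g*\nu-\nu(\IR)\,g+g'\int y\,d\nu\Big\|\leq\frac12\|g''\|\int y^2\,d|\nu|
\end{equation}
whenever the last integral is finite.

Let $\varphi_n$ be the $N(0,n)$ density. By scaling, $\|\varphi_n^{(j)}\|=n^{-j/2}\|\varphi_1^{(j)}\|$. The Edgeworth approximation to $F^n$ is
\[
q_n(x):=\varphi_n(x)-\frac{\gamma n}6\varphi_n'''(x)
=\varphi_n(x)\Big(1+\frac{\gamma}{6\sqrt n}(w^3-3w)\Big),\qquad w=\frac x{\sqrt n}.
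\]
Thus Theorem \ref{t1} says that $\|F^n-q_n\|\leq C/n$. Note that $\|q_n''\|\leq C/n$.

\begin{definition}[Zero-bias distribution, \citet{GR97}]
The zero-bias distribution $F^z$ of $X_1$ is the law with density $x\mapsto\E[X_11_{\{X_1>x\}}]$.
\end{definition}

Let $X^z\sim F^z$ be independent of all other variables. For locally absolutely continuous $f$ with $|f'(x)|\leq C(1+x^2)$, we have (see Section \ref{sec:zb})
\begin{equation}\label{eq:zb}
\E[X_1f(X_1)]=\E f'(X^z).
\end{equation}
In particular, $\E X^z=\gamma/2$ and $\E(X^z)^2=\E X_1^4/3$. Hence the signed measure
\[
\rho_k:=F^{k-1}*(F-F^z)
\]
has total mass $0$ and first moment $-\gamma/2$. Also $\|\rho_k\|\leq2$ and $\int y^2\,d|\rho_k|<\infty$.

\subsection{Proof of Theorem \ref{t1}}

The first lemma is the heart of the proof. The variable $V$ in it is there only for Theorem \ref{t2}; for Theorem \ref{t1} we take $V=0$.

\begin{lemma}[Recursive bound]\label{l1}
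Let $V$ be independent of the $X_i$, with mean $0$ and finite variance, and put $r_n=\law(S_n+V)-q_n$. For each $k\geq1$ there is a constant $C$ such that
\[
\|r_n\|\leq4\,\|r_{n-k}*\rho_k\|+\frac Cn\qquad\text{for all }n>k.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l1}]
Let $|h|\leq1$ and $c=\int h\varphi_n$. The Stein equation for $N(0,n)$,
\begin{equation}\label{eq:stein}
f'(x)-\frac xnf(x)=h(x)-c,
\end{equation}
has a Lipschitz solution that satisfies (see Section \ref{sec:stein})
\begin{equation}\label{eq:sol}
|f'|\leq4,\qquad\int hq_n=c+\frac\gamma2\int f'\varphi_n'.
\end{equation}
Put $T=S_n+V$ and $m=n-k$. By symmetry, independence and \eqref{eq:zb},
\[
\frac1n\E[Tf(T)]=\E f'(S_{n-1}+X^z+V)+\frac1n\E\big[V\big(f(T)-f(S_n)\big)\big],
\]
and the last term is at most $4\E V^2/n$ in absolute value. Moreover,
\[
\law(T)-\law(S_{n-1}+X^z+V)=\law(S_m+V)*\rho_k=r_m*\rho_k+q_m*\rho_k.
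\]
Evaluating \eqref{eq:stein} at $T$, taking expectations and using \eqref{eq:sol}, we obtain
\[
\int h\,dr_n=\int f'\,d(r_m*\rho_k)+\int f'\cdot\Big(q_m*\rho_k-\frac\gamma2\varphi_n'\Big)+O\Big(\frac1n\Big).
\]
The first integral is at most $4\|r_m*\rho_k\|$. For the second, two applications of \eqref{eq:taylor} and the definition of $q_m$ give
\begin{align*}
\Big\|q_m*\rho_k-\frac\gamma2\varphi_n'\Big\|
&\leq\Big\|q_m*\rho_k-\frac\gamma2q_m'\Big\|
+\frac{|\gamma|}2\|q_m'-\varphi_m'\|
+\frac{|\gamma|}2\|\varphi_m'-\varphi_m'*\varphi_k\|\\
&\leq C\big(\|q_m''\|+m\|\varphi_m^{(4)}\|+\|\varphi_m'''\|\big)\leq\frac Cm.
\end{align*}
Since $1/m\leq(k+1)/n$, taking the supremum over $h$ proves the lemma.
\end{proof}

To make $\rho_k$ small, we show that a translation has little effect on the law of a long sum. Put $\omega_n(x)=\|F^n*\delta_x-F^n\|$. The next lemma is well known and is usually proved by the Mineka coupling (cf.\ \citet{Li92}). We use instead the symmetry of $S_n$ in its summands, in the spirit of the Hewitt--Savage zero-one law.

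\begin{lemma}[Shift bound]\label{l2}
The set $G=\{x\in\IR:\sup_n\sqrt n\,\omega_n(x)<\infty\}$ is an additive group. It contains every $x$ for which $F$ and $F*\delta_x$ are not mutually singular.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l2}]
The first claim follows from $\omega_n(x-y)\leq\omega_n(x)+\omega_n(y)$. For the second, take a measure $\lambda$ of mass $p>0$ with $0\leq\lambda\leq F$ and $\lambda\leq F*\delta_x$. The density $t=d\lambda/dF$ takes values in $[0,1]$, and $\E t(X_1)=p$. For $|h|\leq1$, symmetry and the Cauchy--Schwarz inequality give
\[
\int h\,d(F^{n-1}*\lambda-pF^n)=\E\Big[h(S_n)\,\frac1n\sum_{i=1}^n\big(t(X_i)-p\big)\Big]\leq\frac1{\sqrt n}.
\]
So $F^{n-1}*\lambda$ is within $1/\sqrt n$ of $pF^n$. The same bound for $\lambda*\delta_{-x}\leq F$, translated by $x$, shows that it is also within $1/\sqrt n$ of $pF^n*\delta_x$. Hence $\omega_n(x)\leq2/(p\sqrt n)$.
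\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $g$ be the density of the absolutely continuous component of $F$. Both $F$ and $F*\delta_x$ dominate $\min(g,g*\delta_x)$, whose mass is $\|g\|-\frac12\|g-g*\delta_x\|$. This is positive for small $|x|$, because translation is continuous in $L^1$. The group $G$ therefore contains an interval, so $G=\IR$. By bounded convergence,
\[
\|\rho_k\|\leq\E\,\omega_{k-1}(X_1-X^z)\to0\qquad\text{as }k\to\infty.
\]
Fix $k$ with $\|\rho_k\|\leq1/8$. Lemma \ref{l1} with $V=0$ yields
\begin{equation}\label{eq:rec}
\|r_n\|\leq\frac12\|r_{n-k}\|+\frac Cn,\qquad n>k.
\end{equation}
For $n\geq3k$, the numbers $a_n=n\|r_n\|$ thus satisfy $a_n\leq\frac34a_{n-k}+C$. By induction, $a_n\leq\max\{4C,a_1,\dots,a_{3k}\}$ for all $n$, which proves \eqref{eq:main}.
\end{proof}

\begin{remark}
It suffices that some $F^j$ has a nonzero absolutely continuous component. Indeed, Lemma \ref{l2} uses no moments and so applies to $F^j$, and $\omega_n$ is nonincreasing in $n$, so again $G=\IR$. This condition is also necessary, since otherwise $\|F^n-q_n\|\geq1$ for all $n$.
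\end{remark}

\subsection{Proof of Theorem \ref{t2}}

Replace $X_i$ by $(X_i-\mu)/\sigma$, so that $W=S_n/\sqrt n$ and the lattice has span $d=1/\sigma$. Now $\|\rho_k\|=2$ for all $k$, so we smooth the sum slightly before applying the recursion. Let $u$ be the uniform density on $(-d/2,d/2)$, and let $V$ be independent of the $X_i$ with density $v=u*u*u$. Let $p_n=F^n*v$ be the density of $S_n+V$, and put $r_n=p_n-q_n$.

\medskip
\textbf{Step 1.}
By Lemma \ref{l2}, the group $G$ contains the difference of any two atoms of $F$. By the assumption on the greatest common divisor, it contains $d$. Put $D=(\delta_{-d/2}-\delta_{d/2})/d$. Then
\begin{equation}\label{eq:diff}
\|F^n*D\|\leq\frac C{\sqrt n},\qquad\|F^n*D*D\|\leq\frac Cn,
\end{equation}
where the second bound follows from the first on writing $F^n=F^{\lfloor n/2\rfloor}*F^{\lceil n/2\rceil}$. Since $(g*u)'=g*D$ for integrable $g$, we have $v'=u*u*D$ and $v''=u*D*D$. Therefore $\|p_n'\|\leq C/\sqrt n$ and $\|p_n''\|\leq C/n$.

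\medskip
\textbf{Step 2.}
By \eqref{eq:taylor} and Step 1,
\[
\|v*\rho_k\|=\|p_{k-1}*(F-F^z)\|\leq\frac{|\gamma|}2\|p_{k-1}'\|+\frac12\Big(1+\frac{\E X_1^4}3\Big)\|p_{k-1}''\|\to0
\]
as $k\to\infty$. Fix $k$ with $\|v*\rho_k\|\leq1/8$. Again by \eqref{eq:taylor}, $\|r_m-r_m*v\|\leq C\|r_m''\|\leq C/m$ for all $m\geq1$. Hence
\[
\|r_m*\rho_k\|\leq\|r_m\|\,\|v*\rho_k\|+2\|r_m-r_m*v\|\leq\frac18\|r_m\|+\frac Cm.
\]
Lemma \ref{l1} now gives \eqref{eq:rec}, and the same induction gives $\|r_n\|\leq C/n$. That is, \eqref{eq:main} holds with $(S_n+V)/\sqrt n$ in place of $W$.

\medskip
\textbf{Step 3.}
It remains to remove $V$. Let $J$ be the multiple of $d$ nearest to $V$. It takes the values $-d,0,d$ with probabilities $\frac16,\frac23,\frac16$, so $\law(J)=\delta_0+\frac{d^2}6D*D$. By \eqref{eq:diff},
\[
\varepsilon_n:=\|\law(S_n+J)-F^n\|\leq\frac Cn.
\]
Let $A$ be the support of $S_n$, and put $h_n(x)=h(x/\sqrt n)$. Since $|V-J|<d/2$ almost surely, the condition on $h$ gives $h_n(S_n+V)=h_n(S_n+J)$ almost surely on the event $\{S_n+J\in A\}$. The complement of this event has probability at most $\varepsilon_n$. Consequently,
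\[
|\E h_n(S_n+V)-\E h_n(S_n)|\leq2\varepsilon_n+|\E h_n(S_n+J)-\E h_n(S_n)|\leq3\varepsilon_n.
\]
Together with Step 2, this proves Theorem \ref{t2}.\qed

\section{Appendix}\label{sec:app}

The following facts are standard; see \citet[Chapter 2]{CGS11} for \eqref{eq:zb} and the bound on $f'$. We include the proofs to keep the paper self-contained.

\subsection{Proof of (\ref{eq:zb})}\label{sec:zb}

We have
\[
X_1\big(f(X_1)-f(0)\big)=\int f'(x)\,X_1\big(1_{\{0\leq x<X_1\}}-1_{\{X_1\leq x<0\}}\big)\,dx.
\]
The factor multiplying $f'(x)$ is nonnegative and, since $\E X_1=0$, has expectation $\E[X_11_{\{X_1>x\}}]$. The choice $f(x)=x$ shows that this is a probability density. In general, \eqref{eq:zb} follows from Fubini's theorem, which applies because $\E X_1^4<\infty$.

\subsection{Proof of (\ref{eq:sol})}\label{sec:stein}

Define $f$ by
\[
f(x)\varphi_n(x)=\int_{-\infty}^x(h-c)\varphi_n=-\int_x^\infty(h-c)\varphi_n.
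\]
Then $f$ is locally absolutely continuous and satisfies \eqref{eq:stein} almost everywhere. We take \eqref{eq:stein} as the definition of $f'$ at every point. This choice does not affect \eqref{eq:zb}, because $X^z$ has a density. From $|h-c|\leq2$ and
\[
|x|\int_{|x|}^\infty\varphi_n(y)\,dy\leq\int_{|x|}^\infty y\varphi_n(y)\,dy=n\varphi_n(x),
\]
we get $|xf(x)|\leq2n$, and so $|f'|\leq4$.

Next, the polynomial $\psi(x)=\varphi_n'''(x)/\varphi_n(x)=3x/n^2-x^3/n^3$ satisfies $\psi'\varphi_n=-\frac3n\varphi_n''$. Using $\int\varphi_n'''=0$ and $(f\varphi_n)'=(h-c)\varphi_n$, and integrating by parts twice, we find
\[
\int h\varphi_n'''=\int\psi\,(f\varphi_n)'=\frac3n\int f\varphi_n''=-\frac3n\int f'\varphi_n'.
\]
Multiplying by $-\gamma n/6$ gives the identity in \eqref{eq:sol}.

\begin{thebibliography}{99}

\bibitem[Bally and Caramellino(2016)]{BC16}
Bally, V. and Caramellino, L. (2016). Asymptotic development for the CLT in total variation distance. \emph{Bernoulli}, 22, 2442--2485.

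\bibitem[Barbour(1986)]{Ba86}
Barbour, A. D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. \emph{Probab. Theory Related Fields}, 72, 289--303.

\bibitem[Barbour and \v{C}ekanavi\v{c}ius(2002)]{BCe02}
Barbour, A. D. and \v{C}ekanavi\v{c}ius, V. (2002). Total variation asymptotics for sums of independent integer random variables. \emph{Ann. Probab.}, 30, 509--545.

\bibitem[Bhattacharya and Ranga Rao(1976)]{BR76}
Bhattacharya, R. N. and Ranga Rao, R. (1976). \emph{Normal Approximation and Asymptotic Expansions}. Wiley, New York.

\bibitem[Bolthausen(1984)]{Bo84}
Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete}, 66, 379--386.

\bibitem[Chen et~al.(2011)]{CGS11}
Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer, Heidelberg.

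\bibitem[Fang and Liu(2022)]{FL22}
Fang, X. and Liu, S.-H. (2022). Edgeworth expansion by Stein's method. arXiv:2211.04174.

\bibitem[Goldstein and Reinert(1997)]{GR97}
Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.}, 7, 935--952.

\bibitem[Jiao(2009)]{Ji09}
Jiao, Y. (2009). Zero bias transformation and asymptotic expansions. arXiv:0903.0910.

\bibitem[Lindvall(1992)]{Li92}
Lindvall, T. (1992). \emph{Lectures on the Coupling Method}. Wiley, New York.

\bibitem[Petrov(1975)]{Pe75}
Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}. Springer, Berlin.

\bibitem[Prokhorov(1952)]{Pr52}
Prokhorov, Yu. V. (1952). A local theorem for densities. \emph{Dokl. Akad. Nauk SSSR}, 83, 797--800.

\bibitem[Schneller(2025)]{Sc25}
Schneller, W. (2025). Edgeworth expansions for linear rank statistics using Stein's method. arXiv:2511.12187. Updated translation of a doctoral thesis, Technische Universit\"at Berlin, 1987.

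\bibitem[Sirazhdinov and Mamatov(1962)]{SM62}
Sirazhdinov, S. Kh. and Mamatov, M. (1962). On convergence in the mean for densities. \emph{Teor. Veroyatnost. i Primenen.}, 7, 433--437.

\bibitem[Stein(1972)]{St72}
Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, 2, 583--602.

\bibitem[Xia(2016)]{Xi16}
Xia, A. (2016). A dichotomy for CLT in total variation. arXiv:1606.05700.

\end{thebibliography}

\end{document}
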